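# Nest Representations and Density in Direct Limit Algebras

Claude

*Autonomous unpublished manuscript*

This paper determines which strongly maximal TAF algebras satisfy the analogue of von Neumann's density theorem, and shows that in all the others it fails as badly as possible. A *nest representation* of an operator algebra $A$ is a bounded Hilbert space representation $\rho$ whose lattice $\operatorname{Lat}\rho(A)$ of closed invariant subspaces is totally ordered. Lamoureux [L] proposed these as substitutes for the irreducible representations of a C\*-algebra. An irreducible representation has weak\* dense range, so one would like $\rho(A)$ to be weak\* dense in the nest algebra $\operatorname{Alg}\operatorname{Lat}\rho(A)$. When this happens we call $\rho$ *dense*. Some authors make density part of the definition [DK2].

For strongly maximal TAF algebras, the analogy is complete at the level of kernels. Every proper meet irreducible ideal is the kernel of a nest representation [DHHLS]. The converse is proved in [DKP], where each such ideal is also shown to be the kernel of at least one dense nest representation.

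Much less is known about an arbitrary nest representation. It is dense if the image of the diagonal generates a masa [Da, Corollary 15.12]. This covers the representations on which [OP] concentrates, those for which the algebra generated by the diagonal has an atom [HPP], and those whose range contains a nonzero compact operator [KP]. In each of these cases the diagonal acts with multiplicity one.

We remove the multiplicity restriction and obtain a dichotomy (Theorem 5.1).

* If $A$ is commutative modulo its Jacobson radical, then **every nest representation of $A$ is dense** (Theorem 4.3). Away from the two ends of the nest, each is similar to a compression of an irreducible representation of the enveloping C\*-algebra (Proposition 4.2).
* Otherwise, **for every unital weak\* closed algebra $\mathcal T$ on a separable Hilbert space, $A$ has a completely contractive representation whose range has weak\* closure $\mathcal T\bar\otimes\mathcal B(\ell^2)$** (Theorem 2.1). The kernel can be any closed prime ideal of codimension greater than one, and the quotient is represented completely isometrically.

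The refinement algebras fall under the first alternative and the standard algebras under the second.

The second alternative should be compared with the theorems of Glimm [G] and Maréchal [Ma], by which a separable C\*-algebra that is not of type I generates every infinite hyperfinite factor with separable predual. The representations of an AF C\*-algebra generate only hyperfinite von Neumann algebras. Its triangular subalgebras are under no such restriction: the standard $2^\infty$ algebra embeds completely isometrically, with weak\* dense range, in *every* infinite factor with separable predual (Corollary 2.3).

The recent negative solution of the transitive algebra problem [OA, MT] is not used in proving the dichotomy. We use it only for examples. In particular, it shows that the density theorem is false for TAF algebras which are not strongly maximal (Example 5.3).

## 0. Algebras, Coordinates & Prime Ideals

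Throughout, $A$ is a strongly maximal triangular subalgebra of a unital AF C\*-algebra $B$. Thus $D=A\cap A^*$ is a canonical masa and $A+A^*$ is dense in $B$. The standard facts recalled here can be found in [P] and [DHHLS, Section 0]. Representations are bounded and unital. If $\mathcal S$ and $\mathcal T$ are weak\* closed algebras, $\mathcal S\bar\otimes\mathcal T$ is the weak\* closed span of the elementary tensors.

Fix finite dimensional C\*-algebras $B_1\subseteq B_2\subseteq\cdots$ with dense union, together with matrix units, so that $A_n=A\cap B_n$ consists of the upper triangular matrices in each summand of $B_n$. A matrix unit of $B_n$ is said to have *level* $n$. It is a sum of matrix units of any later level, called its *subordinates*. Each closed ideal of $A$ is the closed span of the matrix units in it.

Let $Z$ be the ordered index set of a summand of $B_n$, and let $m>n$. The subordinates of level $m$ are grouped into *copies* of $Z$. These are order preserving injections $\theta$ of $Z$ into the index sets of summands of $B_m$, with disjoint ranges, such that
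$$e_{ij}=\sum_\theta e_{\theta(i)\theta(j)}.$$

A *segment* is a set $I=[a,b]$ of consecutive indices in one summand. We write $e_I=e_{ab}$, and $T_I$ for the submatrix of $T$ with rows and columns in $I$. If $e_I$ lies outside an ideal, then so does $e_{ij}$ whenever $a\le i\le j\le b$.

Write $(X,P,G)$ for the spectral triple of $(D,A,B)$. A point of $X$ is a decreasing sequence of diagonal matrix units, one from each level. A matrix unit $e$, or a product of matrix units, induces a partial homeomorphism of $X$. Its graph $\hat e$ consists of pairs $(x,y)$, with $x$ in the range projection and $y$ in the initial projection of $e$.

The union of the graphs of level $n$ is an equivalence relation $G_n$ with finite classes $[x]_n$, and $G=\bigcup G_n$. The graphs of the matrix units in $A$ make up $P$, which totally orders each class of $G$. We write $x\le y$ for $(x,y)\in P$. A set $V\subseteq X$ is *convex* if $x\le y\le z$ and $x,z\in V$ imply $y\in V$.

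**Definition.** The algebra $A$ is *tame* if every closed prime ideal has codimension one. Otherwise it is *wild*.

Primitive ideals are closed and prime. Davidson and Katsoulis [DK1] proved that every closed prime ideal of a strongly maximal TAF algebra is primitive. Hence $A$ is tame if, and only if, $A/\operatorname{rad}A$ is commutative. This is our only use of [DK1].

**Lemma 0.1.** *Let $\mathcal J$ be a closed prime ideal of $A$.*

(i) *If $\mathcal J$ contains every off-diagonal matrix unit of $A$, then it has codimension one.*

(ii) *Let $f_1,\dots,f_r$ be matrix units in $A\setminus\mathcal J$. For all large $m$, there are subordinates $e_{a_tb_t}$ of $f_t$, lying in one summand of $A_m$, such that*
$$a_1\le b_1\le a_2\le\dots\le b_r\qquad\text{and}\qquad e_{a_1b_r}\notin\mathcal J.$$

*Proof.* (i) If $p$ is a diagonal matrix unit, then $pA(1-p)\subseteq\mathcal J$. So $p$ or $1-p$ belongs to $\mathcal J$, and every matrix unit is a scalar modulo $\mathcal J$.

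(ii) If $x,y\notin\mathcal J$, then $xAy\not\subseteq\mathcal J$, so $xgy\notin\mathcal J$ for some matrix unit $g\in A$. Hence some product $f_1g_1f_2\cdots g_{r-1}f_r$ lies outside $\mathcal J$. Expand each factor into its subordinates of level $m$, and choose a term of the expansion which lies outside $\mathcal J$. ∎

We also need the following consequence of Arveson's distance formula.

**Fact 0.2.** *If $\mathcal J$ is a proper closed ideal and $T\in M_k(A_m)$, then*
$$\operatorname{dist}(T,M_k(\mathcal J))\le\max\{\|T_I\|: I\text{ is a segment of level }m\text{ and }e_I\notin\mathcal J\}.$$

Indeed, in each summand $\mathcal J\cap A_m$ is supported on a staircase pattern. The distance from a block matrix to the block matrices supported on such a pattern is the largest norm of a lower left rectangular submatrix which misses the pattern. This follows by applying the completion theorem of [DKW] one entry at a time; compare [DHHLS, Proposition 6.1]. Since $T$ is upper triangular, each nonzero submatrix of this kind is some $T_I$ bordered by zeros.

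## 1. Representations Built on an Odometer

The nest representations of [DHHLS] act on $\ell^2$ of an interval in a single equivalence class. Here we use a measured family of intervals and attach operator weights to the arrows. The intervals are found by a Cantor scheme of the kind introduced by Glimm [G]. The two copies used at each stage will be placed one after the other, much as in Donsig's study of semisimplicity [Do].

**Notation.** In this section and the next, $\mathcal J$ is a closed prime ideal of codimension greater than one. List the matrix units of all levels in $A\setminus\mathcal J$ as $f_1,f_2,\dots$. By Lemma 0.1(i), we may fix an off-diagonal matrix unit $f_0\notin\mathcal J$.

**Lemma 1.1.** *There are levels $m_0<m_1<\cdots$ and segments $I_n$ of level $m_n$, with $e_{I_n}\notin\mathcal J$ and $I_0$ a single index, which have the following properties for $n\ge1$.*

(i) *Two copies $\theta_n^0,\theta_n^1$ map $I_{n-1}$ into $I_n$, and $\theta_n^0(I_{n-1})$ lies entirely before $\theta_n^1(I_{n-1})$.*

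(ii) *The first index of $I_n$ lies in $\theta_n^0(I_{n-1})$ and the last lies in $\theta_n^1(I_{n-1})$.*

(iii) *Some subordinate of $f_n$ of level $m_n$ has both its indices strictly between these two sets.*

*Proof.* Start with any diagonal matrix unit outside $\mathcal J$. Given $I_{n-1}$, apply Lemma 0.1(ii) to
$$e_{I_{n-1}},\ f_0,\ f_n,\ f_0,\ e_{I_{n-1}},$$
and put $I_n=[a_1,b_5]$. The first and last subordinates determine $\theta_n^0$ and $\theta_n^1$. Since $f_0$ is off-diagonal, $b_1<a_3\le b_3<a_5$. ∎

For $i\in I_n$ and a binary sequence $s=(s_{n+1},s_{n+2},\dots)$, let $\langle i,s\rangle$ be the point of $X$ whose index at level $m_l$ is
$$\theta_l^{s_l}\circ\dots\circ\theta_{n+1}^{s_{n+1}}(i),\qquad l\ge n.$$
Different pairs $(i,s)$ give different points. These points form a compact set $\Omega_n$. We have $\Omega_n\subseteq\Omega_{n+1}$, and we put $\Omega=\bigcup\Omega_n$.

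The $G_{m_n}$-class of $\langle i,s\rangle$ has one point for each index of the summand containing $I_n$. The point with index $j\in I_n$ is $\langle j,s\rangle$. It follows that each pair in $G\cap\Omega^2$ has the form $(\langle i,s\rangle,\langle j,s\rangle)$ for all large $n$. As the $I_n$ are segments, $\Omega$ is convex.

Give $\Omega_n$ the measure which is $2^{-n}$ times the product of counting measure on $I_n$ and fair coin tossing measure. These measures are compatible, and so define a $\sigma$-finite measure $\mu$ on $\Omega$. Each partial bijection $\hat e\cap\Omega^2$ preserves $\mu$.

Put $Y=\Omega_0$, which we identify with $\{0,1\}^{\mathbb N}$. If $I_0=\{i_0\}$ and $w\in\{0,1\}^n$, set
$$i(w)=\theta_n^{w_n}\circ\dots\circ\theta_1^{w_1}(i_0)\in I_n.$$
We call these indices *marked*. A point $\langle i,s\rangle$ lies in $Y$ exactly when $i$ is marked. Both endpoints of $I_n$ are marked. By Lemma 1.1(i), $i(w)<i(w')$ if, and only if, $w$ has a $0$ in the last place where the two words differ. This is the order of the binary odometer.

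Now let $\mathcal M$ be a unital weak\* closed algebra on a separable Hilbert space $K$, and let $g_1,g_2,\dots$ be invertible elements of $\mathcal M$. For $w\in\{0,1\}^n$, put
$$h(w)=g_n^{w_n}\cdots g_2^{w_2}g_1^{w_1}.$$
If $i(w)<i(w')$ are consecutive marked indices of $I_n$, attach to $i(w')$ the contraction
$$\frac{h(w)^{-1}h(w')}{\|h(w)^{-1}h(w')\|}.$$
Attach the identity to every other index. For $i\le j$ in $I_n$, let $\alpha_n(i,j)$ be the product, taken in increasing order, of the operators attached to $i+1,\dots,j$. Then:

1. $\alpha_n(i,j)$ is a contraction which is invertible in $\mathcal M$, and $\alpha_n(i,j)\alpha_n(j,l)=\alpha_n(i,l)$.
2. If $i(w)\le i(w')$, then $\alpha_n(i(w),i(w'))$ is a positive multiple of $h(w)^{-1}h(w')$.
3. $\alpha_n(i,j)=1$ if $i$ and $j$ lie strictly between $\theta_n^0(I_{n-1})$ and $\theta_n^1(I_{n-1})$.

Let $\theta$ be either $\theta_{n+1}^0$ or $\theta_{n+1}^1$. The marked indices between the ends of $\theta(I_n)$ are precisely the images of the marked indices of $I_n$. Moreover, appending the same letter to $w$ and $w'$ does not change $h(w)^{-1}h(w')$. Therefore
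$$\alpha_{n+1}(\theta(i),\theta(j))=\alpha_n(i,j).$$
So we can define $\alpha$ on $P\cap\Omega^2$ by $\alpha(\langle i,s\rangle,\langle j,s\rangle)=\alpha_n(i,j)$.

For a matrix unit $e\in A$, define an operator on $L^2(\Omega)\otimes K$ by
$$
(\rho(e)\xi)(x)=\begin{cases}\alpha(x,y)\xi(y),&\text{if }(x,y)\in\hat e\cap\Omega^2,\\0,&\text{if there is no such }y.\end{cases}
$$
Let $\chi_n$ be the projection onto $L^2(\Omega_n)\otimes K$. For $i,j\in I_n$, let $v^n_{ij}$ be the partial isometry on $L^2(\Omega)$ which carries functions on the points $\langle j,s\rangle$ to the corresponding functions on the points $\langle i,s\rangle$. For $T\in A_{m_n}$ we then have
$$
\chi_n\rho(T)\chi_n=\sum_{i\le j\text{ in }I_n}T_{ij}\,v^n_{ij}\otimes\alpha_n(i,j).\tag{$*$}
$$

**Proposition 1.2.** *The map $\rho$ extends to a completely contractive representation of $A$ with kernel $\mathcal J$. The induced representation of $A/\mathcal J$ is completely isometric.*

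*Proof.* The definition respects the decomposition of a matrix unit into subordinates. It is multiplicative because $\Omega$ is convex and $\alpha$ is a cocycle. So $\rho$ is a unital homomorphism on $\bigcup A_n$.

Fix $n$ and write $t_i=\alpha_n(i,i+1)$. Let $\Gamma$ be the upper triangular operator matrix $[\alpha_n(i,j)]$. Let $\Lambda$ be the diagonal matrix with entries $1-t_it_i^*$, except that its last entry is $1$. A telescoping sum shows that the positive matrix $\Gamma\Lambda\Gamma^*$ has entry $\alpha_n(i,j)$ whenever $i\le j$. In particular, its diagonal entries are $1$.

Taking the Schur product of a scalar matrix with $\Gamma\Lambda\Gamma^*$ is therefore a unital completely positive map. By $(*)$, the map $T\mapsto\chi_n\rho(T)\chi_n$ is completely contractive on $A_{m_n}$. Since $\chi_n\to1$ strongly, $\rho$ is completely contractive and extends to $A$.

Suppose that $e\in\mathcal J$ is a matrix unit and that $\hat e$ meets $\Omega^2$. For large $n$, some subordinate $e_{ij}$ of $e$ has $i,j\in I_n$. This forces $e_{I_n}\in\mathcal J$, a contradiction. Hence $\mathcal J\subseteq\ker\rho$.

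Finally, let $T\in M_k(A_m)$, and let $I$ be a segment of level $m$ with $e_I\notin\mathcal J$. Then $e_I=f_n$ for some $n$. By Lemma 1.1(iii) and property 3, there is a copy of $I$ inside $I_n$ on which $\alpha_n=1$. By $(*)$, some compression of $\rho^{(k)}(T)$ is an ampliation of $T_I$. Fact 0.2 now gives
$$\|\rho^{(k)}(T)\|\ge\operatorname{dist}(T,M_k(\mathcal J)).$$
This inequality extends by continuity to all of $M_k(A)$. ∎

## 2. Weak\* Closures for Wild Algebras

It remains to choose the $g_n$. Changing the $n$th digit of a point of $Y$ produces a conjugate of $g_n$, and the conjugating operator depends on all the earlier digits. To obtain one prescribed operator at every point, we use a separate $g_n$ for each possible initial word.

These operators would ordinarily conjugate one another. We prevent this by making them commute, with the help of a square-zero matrix in a fresh tensor factor. A related use of square-zero matrices to build a large nil algebra appears in [HNRRR].

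**Theorem 2.1.** *Let $A$ be a strongly maximal TAF algebra, and let $\mathcal J$ be a closed prime ideal of codimension greater than one. For every unital weak\* closed algebra $\mathcal T$ on a separable Hilbert space, there is a completely isometric homomorphism of $A/\mathcal J$ onto a weak\* dense subalgebra of $\mathcal T\bar\otimes\mathcal B(\ell^2)$.*

*Proof.* Let $F=\bigotimes_{k\ge1}\mathbb C^2$, formed with respect to the unit vector $(1,0)$, and put $\mathcal M=\mathcal T\bar\otimes\mathcal B(F)$. Let $\mathcal M_k=\mathcal T\otimes M_{2^k}$ be the subalgebra which acts only on the first $k$ factors of $F$. Let $\nu_k\in\mathcal M_k$ act as
$$\begin{pmatrix}1&-1\\1&-1\end{pmatrix}$$
on the $k$th factor.

Then $\nu_k^2=0$, and $\nu_k$ commutes with $\mathcal M_{k-1}$. Since the upper left entry of this matrix is $1$, we also have $T\nu_k\to T$ weak\* for every $T\in\mathcal M$.

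Choose a countable set $\mathcal S\subseteq\bigcup\mathcal M_k$ whose span is weak\* dense in $\mathcal M$. Choose $T_k\in\mathcal M_{k-1}$ so that each member of $\mathcal S$ occurs infinitely often in the sequence $(T_k)$.

Define $n_0=0$ and $n_k=n_{k-1}+2^{n_{k-1}}$. Label the integers in the $k$th block $(n_{k-1},n_k]$ as $n(k,w)$, where $w$ runs over $\{0,1\}^{n_{k-1}}$. Recursively, put
$$g_{n(k,w)}=1+h(w)T_kh(w)^{-1}\nu_k.$$
By induction, $h(w)$ and its inverse lie in $\mathcal M_{k-1}$. The product of any two elements of $\mathcal M_{k-1}\nu_k$ is zero. Hence the $g_n$ in the $k$th block are invertible in $\mathcal M_k$ and commute with one another.

Let $\rho$ be the representation of Proposition 1.2, and let $\mathcal A$ be the weak\* closure of its range. By $(*)$, we have $\mathcal A\subseteq\mathcal B(L^2(\Omega))\bar\otimes\mathcal M$. We prove that equality holds.

The image of $D$ is weak\* dense in $L^\infty(\Omega)\otimes1$. In particular $\chi_n\in\mathcal A$, and so
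$$v^n_{ij}\otimes\alpha_n(i,j)\in\mathcal A\qquad(i\le j\text{ in }I_n).\tag{$**$}$$

We first show that $\chi_Y\otimes\mathcal M\subseteq\mathcal A$, where $\chi_Y$ is the projection onto $L^2(Y)$. Let $n=n(k,w)$, and let $u$ be a word of length $n-1$ which begins with $w$. Then $h(u)=c\,h(w)$, where $c$ is a product of operators from the $k$th block. Since $c$ commutes with $g_n$,
$$h(u0)^{-1}h(u1)=h(u)^{-1}g_nh(u)=h(w)^{-1}g_nh(w)=1+T_k\nu_k.$$
The result depends on neither $u$ nor $w$. By property 2 and $(**)$, it follows that $V_k\otimes(1+T_k\nu_k)\in\mathcal A$, where
$$V_k=\sum_w\ \sum_u v^{\,n(k,w)}_{i(u0),\,i(u1)}.$$

On the cylinder set determined by $w$, the operator $V_k$ is the partial isometry which changes digit $n(k,w)$ from $1$ to $0$. Thus $\|V_k\|\le1$. If $\xi,\eta\in L^2(Y)$ depend only on the first $n_{k-1}$ digits, then $\langle V_k\xi,\eta\rangle=\frac12\langle\xi,\eta\rangle$. Therefore $V_k\to\frac12\chi_Y$ weak\*.

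Fix $T\in\mathcal S$, and let $k\to\infty$ through those values for which $T_k=T$. The operators $V_k\otimes(1+T\nu_k)$ are uniformly bounded, and they converge weak\* to $\frac12\chi_Y\otimes(1+T)$. Since $\chi_Y\otimes1\in\mathcal A$, we obtain $\chi_Y\otimes T\in\mathcal A$. This proves that $\chi_Y\otimes\mathcal M\subseteq\mathcal A$.

We can now multiply $(**)$ by $\chi_Y\otimes\alpha_n(i,j)^{-1}$, on the left if $i$ is marked and on the right if $j$ is marked. This shows that
$$v^n_{ij}\otimes1\in\mathcal A\quad\text{whenever }i\le j\text{ and at least one of }i,j\text{ is marked.}\tag{$***$}$$

Let $w,w'$ be arbitrary words of length $n$, and let $l>n$. For each word $u$ of length $l-n-1$, we have $i(wu0)<i(w'u1)$. Hence $\mathcal A$ contains
$$\sum_u v^{\,l}_{i(wu0),\,i(w'u1)}\otimes1.$$
As $l\to\infty$, these contractions converge weak\* to $\frac12v^n_{i(w),i(w')}\otimes1$. The operators $v^n_{i(w),i(w')}$ are the usual matrix units on the infinite tensor product $L^2(Y)$, and their span is weak\* dense in $\mathcal B(L^2(Y))$. Consequently,
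$$\mathcal B(L^2(Y))\bar\otimes\mathcal M\subseteq\mathcal A.$$

To finish, let $S\in\mathcal B(L^2(\Omega))\bar\otimes\mathcal M$. Write $I_n=[a,b]$, and abbreviate $v^n_{ij}\otimes1$ to $v_{ij}$. For $i,j\in I_n$,
$$v_{ii}Sv_{jj}=v_{ib}\,(v_{bi}Sv_{ja})\,v_{aj}.$$
Since $a$ and $b$ are marked, the middle factor lies in $\mathcal B(L^2(Y))\bar\otimes\mathcal M$, and the outer factors lie in $\mathcal A$ by $(***)$. Summing over $i$ and $j$ gives $\chi_nS\chi_n\in\mathcal A$. Letting $n\to\infty$ gives $S\in\mathcal A$.

Thus $\mathcal A=\mathcal B(L^2(\Omega))\bar\otimes\mathcal T\bar\otimes\mathcal B(F)$, which is unitarily equivalent to $\mathcal T\bar\otimes\mathcal B(\ell^2)$. ∎

The invariant projections of $\mathcal T\bar\otimes\mathcal B(\ell^2)$ are the projections $N\otimes1$ with $N\in\operatorname{Lat}\mathcal T$. So the invariant subspace lattice of every set of operators on a separable Hilbert space is realized by a representation with kernel $\mathcal J$.

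**Corollary 2.2.** *Let $\mathcal J$ be as in Theorem 2.1. Then $\mathcal J$ is the kernel of a completely contractive nest representation which is not dense. It is also the kernel of a topologically irreducible completely contractive representation which is not dense.*

*Proof.* For the first assertion, take $\mathcal T$ to be the algebra of matrices $\left(\begin{smallmatrix}a&b\\0&a\end{smallmatrix}\right)$. Its lattice is a three element nest, and its nest algebra is strictly larger than $\mathcal T$.

For the second, use the theorem of [OA] (see also [MT]) that on a separable Hilbert space there is a proper, strongly closed, unital algebra $\mathcal T$ with no nontrivial closed invariant subspace. ∎

**Corollary 2.3.** *Let $A\ne\mathbb C$ be a prime strongly maximal TAF algebra, and let $\mathcal R\ne\mathbb C$ be a factor with separable predual. The following are equivalent.*

(i) *$\mathcal R$ is infinite.*

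(ii) *$A$ embeds completely isometrically as a weak\* dense subalgebra of $\mathcal R$.*

(iii) *Some bounded homomorphism $\rho\colon A\to\mathcal R$ has weak\* dense range.*

*Proof.* An infinite factor satisfies $\mathcal R\cong\mathcal R\bar\otimes\mathcal B(\ell^2)$, so (i) implies (ii) by Theorem 2.1. Clearly (ii) implies (iii).

Suppose that (iii) holds and that $\mathcal R$ has a normal tracial state $\tau$. An off-diagonal matrix unit satisfies $e=peq$ with $p,q\in D$ and $qp=0$, so $\tau(\rho(e))=0$. The weak\* closed span of these operators $\rho(e)$ is an ideal of $\mathcal R$ on which $\tau$ vanishes. It is therefore zero. Then $\mathcal R$ is commutative, a contradiction. ∎

## 3. Decreasing Sets and Irreducible Representations

We turn to tame algebras. The invariant subspaces of $T_n$ on $\mathbb C^n$ correspond to the initial segments of $\{1,\dots,n\}$. In this section we show that, for a tame algebra, measurable initial segments already form a maximal nest in any irreducible representation of $B$.

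We need coordinates for representations. A bounded representation of $D$ is similar to a \*-representation, as one sees by averaging the inner product over the unitary group of $D$. Similarity does not affect the questions we are considering. So let $\rho$ be a representation of $A$ on a separable Hilbert space $H$ whose restriction to $D$ is a \*-representation.

Choose a finite Borel measure $\mu$ on $X$ which dominates the spectral measure of $\rho|_D$ and is quasi-invariant under $G$. A weighted sum of the translates of a scalar spectral measure will do. Decompose
$$H=\int^\oplus H_x\,d\mu(x),\qquad X_0=\{x:H_x\ne0\}.$$

For a matrix unit $e\in A$ and $d\in D$, we have $\rho(e)\rho(d)=\rho(ede^*)\rho(e)$. The decomposition theorem for intertwining operators therefore gives
$$(\rho(e)\xi)(x)=\Delta(x,y)\,\alpha(x,y)\,\xi(y),\qquad(x,y)\in\hat e.$$
Here $\Delta$ is the square root of the appropriate Radon–Nikodym derivative, and $\alpha(x,y)\colon H_y\to H_x$ is a measurable field of operators.

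There are only countably many matrix units. After discarding a $G$-invariant null set, we may therefore assume that $\alpha$ is well defined on $P$ and satisfies
$$\alpha(x,x)=1,\qquad\alpha(x,y)\alpha(y,z)=\alpha(x,z),\qquad\|\alpha(x,y)\|\le\|\rho\|.$$
We discard further invariant null sets without comment.

If $\rho$ is the restriction of a \*-representation of $B$, then $\alpha$ extends to a unitary cocycle on $G$. Conversely, a measurable unitary cocycle on $G$ defines a \*-representation of $B$ by the same formula.

**Definition.** A Borel set $U\subseteq X_0$ is *decreasing* if, off an invariant null set, $x\in X_0$, $y\in U$ and $x\le y$ imply $x\in U$. Let $\mathcal L_\rho$ be the set of the corresponding spectral projections $\chi_U$.

The set $\mathcal L_\rho$ is a complete lattice, and it is contained in both $\operatorname{Lat}\rho(A)$ and $\rho(D)''$. Note that $\rho(D)''$ lies in the weak\* closure of $\rho(A)$.

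Tameness enters through the next lemma.

**Lemma 3.1.** *Suppose that $A$ is tame and that $\mathcal L_\rho$ is totally ordered. Then each atom of $\mathcal L_\rho$ is the spectral projection of a single point of $X$.*

*Proof.* Let $\chi_V$ be an atom, with $V\subseteq X_0$. If $V_2\subseteq V$ is not null, then the set
$$\{x\in X_0:x\le y\text{ for some }y\in V_2\}$$
is decreasing and contains $V_2$. It therefore contains almost all of $V$. Hence, for any non-null sets $V_1,V_2\subseteq V$, some matrix unit $g\in A$ has a graph which meets $V_1\times V_2$ in a non-null set. (A subset of a graph is called null if its coordinate projections are null.)

Let $\tilde V$ be the set of all $u\in X$ such that $x\le u\le y$ for some $x,y\in V$. This is a convex Borel set. The constant cocycle $1$ gives a \*-representation of $B$ on $L^2(X,\mu)$. By convexity, its compression $\sigma$ to $L^2(\tilde V)$ is multiplicative on $A$. We claim that $\ker\sigma$ is a prime ideal of $A$.

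Let $\mathcal I_1,\mathcal I_2$ be closed ideals which are not contained in $\ker\sigma$. Each contains a matrix unit whose graph meets $\tilde V^2$ in a non-null set. Multiplying on both sides by suitable matrix units, we obtain $e_t\in\mathcal I_t$ whose graph meets $V^2$ in a non-null set, for $t=1,2$.

Let $V_1$ be the set of second coordinates of $\hat e_1\cap V^2$, and let $V_2$ be the set of first coordinates of $\hat e_2\cap V^2$. Choose $g$ as in the first paragraph. Then $\sigma(e_1ge_2)\ne0$, so $\mathcal I_1\mathcal I_2\not\subseteq\ker\sigma$. This proves the claim.

Since $A$ is tame, $\sigma(D)$ consists of scalars. Hence the restriction of $\mu$ to $\tilde V$ is a point mass. ∎

For a point $x$ and a matrix unit $e$, the compression $\chi_{\{x\}}\rho(e)\chi_{\{x\}}$ is $\chi_{\{x\}}$ if $(x,x)\in\hat e$, and is zero otherwise. So the compression of $\rho(A)$ to $H_x$ consists of scalars. The same holds for $\rho(B)$ when $\rho$ is a \*-representation of $B$.

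The next result is the analogue, for tame algebras and arbitrary multiplicity, of [OP, Proposition 0.1].

**Proposition 3.2.** *Let $A$ be tame, and let $\pi$ be an irreducible \*-representation of $B$. Then $\mathcal L_\pi$ is a maximal nest, and $\pi(A)$ is weak\* dense in $\operatorname{Alg}\mathcal L_\pi$.*

*Proof.* The set $X_0$ is invariant. Since $\pi$ is irreducible, $\mu$ is ergodic on $X_0$.

Suppose that $U$ and $U'$ are decreasing, and that neither $U\setminus U'$ nor $U'\setminus U$ is null. By ergodicity there are equivalent points $x\in U\setminus U'$ and $y\in U'\setminus U$ outside the exceptional null sets. If $x\le y$ then $x\in U'$, while if $y\le x$ then $y\in U$. Both are impossible, so $\mathcal L_\pi$ is a nest.

By Lemma 3.1 and the observation following it, the compression of $\pi(B)$ to any atom is scalar. Irreducibility shows that the atoms have rank one. Thus the nest is maximal.

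Let $\mathcal A$ be the weak\* closure of $\pi(A)$, and let $N\in\mathcal L_\pi$. Then $N\in\mathcal A$ and $N\pi(A)^*N^\perp=0$. Since $\pi(A)+\pi(A)^*$ is weak\* dense in $\mathcal B(H)$, we obtain $N\mathcal B(H)N^\perp\subseteq\mathcal A$. The atoms also lie in $\mathcal A$.

These corners and atoms span all the rank one operators in $\operatorname{Alg}\mathcal L_\pi$. By the Erdos density theorem [Da, Chapter 3], the rank one operators in a nest algebra have weak\* dense span. ∎

## 4. A Density Theorem

A nest representation need not be contractive, and it need not extend to $B$. We shall show that, for a tame algebra, it is nevertheless locally similar to a compression of a representation which does extend.

The method is modeled on the way in which Sz.-Nagy and Foiaş compare a power bounded operator of class $C_{11}$ with a unitary operator [SNF, Chapter II]. The parts of the nest lying before and after a given interval take the place of the limits at infinity in their argument.

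Let $\rho$ be a nest representation on $H$, and put $\mathcal N=\operatorname{Lat}\rho(A)$. The space $H$ is separable. This is clear if $\mathcal N$ is trivial, for then $H$ is cyclic. Otherwise, a nontrivial $N\in\mathcal N$ is contained in a cyclic subspace for $\rho(A)$, and $N^\perp$ is contained in a cyclic subspace for $\rho(A)^*$. We may therefore assume that $\rho|_D$ is a \*-representation and use the notation of Section 3.

**Lemma 4.1.** *If $A$ is tame, then $\mathcal N=\mathcal L_\rho$, and the atoms of $\mathcal N$ have rank one.*

*Proof.* Since $\mathcal L_\rho\subseteq\mathcal N$, Lemma 3.1 applies. Let $N_2-N_1$ be an atom of $\mathcal L_\rho$. The compression of $\rho(A)$ to it is scalar, so every projection between $N_1$ and $N_2$ is invariant. As $\mathcal N$ is totally ordered, the atom has rank one. Thus $\mathcal L_\rho$ is a maximal nest, and it must equal $\mathcal N$. ∎

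Call $E=N_2-N_1$ an *inner interval* if $N_1,N_2\in\mathcal N$ and $0<N_1<N_2<1$. The compression $\rho_E$ of $\rho$ to $EH$ is again a nest representation.

**Proposition 4.2.** *Let $A$ be tame, let $\rho$ be a nest representation, and let $E$ be an inner interval. Then there is an irreducible \*-representation $\pi$ of $B$ such that $\rho_E$ is similar to the compression of $\pi|_A$ to an interval of $\mathcal L_\pi$.*

*Proof.* By Lemma 4.1, there are decreasing sets $U\subseteq U_2$ with $N_1=\chi_U$ and $N_2=\chi_{U_2}$. Put $V=U_2\setminus U$ and $W=X_0\setminus U_2$. In each equivalence class, the points of $U$ precede those of $V$, and the points of $V$ precede those of $W$. Let $C=\|\rho\|$.

For $y\in V$, let $x_n(y)$ be the last point of $U\cap[y]_n$, and let $z_n(y)$ be the first point of $W\cap[y]_n$. Define
$$Q_n(y)=\alpha(x_n(y),y)^*\alpha(x_n(y),y),\qquad R_n(y)=\alpha(y,z_n(y))\,\alpha(y,z_n(y))^*.$$
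We take the value $0$ when the point in question does not exist. These fields define positive decomposable operators on $EH$ of norm at most $C^2$. Pass to a subsequence along which they converge weak\*, to $Q$ and $R$ respectively. The limits are again decomposable.

The points $x_n(y)$ and $z_n(y)$ depend only on the class $[y]_n$. Hence, for $y\le y'$ in $V$,
$$
\alpha(y,y')^*Q(y)\alpha(y,y')=Q(y'),\qquad\alpha(y,y')R(y')\alpha(y,y')^*=R(y).\tag{1}
$$
To be precise, fix a matrix unit $e$. The corresponding identities for $Q_n$ and $R_n$ hold on $\hat e\cap V^2$ as soon as $n$ is at least the level of $e$. They can be written as operator identities involving $\rho_E(e)$, and so they pass to the weak\* limits.

We next show that $Q$ and $R$ are injective. If $x\in U\cap[y]_n$, then $\alpha(x,y)=\alpha(x,x_n(y))\alpha(x_n(y),y)$. It follows that
$$E\rho(e)^*N_1\rho(e)E\le C^2Q$$
for every matrix unit $e\in A$. Thus, if $\xi\in EH$ and $Q\xi=0$, the invariant subspace generated by $\xi$ is orthogonal to $N_1H$. Since $N_1\neq0$ and $\mathcal N$ is totally ordered, $\xi=0$.

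In the same way, $E\rho(e)N_2^\perp\rho(e)^*E\le C^2R$. The invariant subspaces of $\rho(A)^*$ are also totally ordered and $N_2^\perp\ne0$, so $R$ is injective.

By the second identity in (1), $\alpha(y,y')$ has dense range. The first identity then shows that the formula
$$u(y,y')\,Q(y')^{1/2}=Q(y)^{1/2}\,\alpha(y,y')\tag{2}$$
defines a unitary operator $u(y,y')\colon H_{y'}\to H_y$. This is a measurable cocycle on $P\cap V^2$. Because each class is totally ordered, taking adjoints extends it to a unitary cocycle on $G\cap V^2$.

Let $\mathcal C$ be the von Neumann algebra of all decomposable operators $\Phi$ on $EH$ which satisfy
$$u(y,y')\Phi(y')=\Phi(y)u(y,y').$$
By (1) and (2), the positive injective operator $M=Q^{1/2}RQ^{1/2}$ belongs to $\mathcal C$. Taking adjoints in (2) gives $Q(y')^{1/2}=\alpha(y,y')^*Q(y)^{1/2}u(y,y')$. Combining this with (1), we find that
$$\alpha(y,y')\,R(y')Q(y')^{1/2}=R(y)Q(y)^{1/2}\,u(y,y').\tag{3}$$

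Let $\Phi\in\mathcal C$ be a projection which commutes with $M$, and let $L_\Phi$ be the closure of the range of $RQ^{1/2}\Phi$. By (3), $L_\Phi$ is invariant for $\rho_E$. It is nonzero if $\Phi\ne0$. Furthermore,
$$Q^{1/2}L_\Phi\subseteq\overline{M\Phi H}\subseteq\Phi H.$$
Since $Q$ is injective, $L_\Phi\cap L_{E-\Phi}=0$. But $\rho_E$ is a nest representation, so $\Phi$ is $0$ or $E$.

Applying this to the spectral projections of $M$ gives $M=cE$ for some $c>0$. Every projection in $\mathcal C$ now commutes with $M$, so $\mathcal C=\mathbb CE$. In addition,
$$cE=Q^{1/2}RQ^{1/2}\le C^2Q,$$
so $Q$ is invertible on $EH$. By (2), $\rho_E$ is similar to the representation defined by the cocycle $u$.

It remains to extend $u$. Let $V'$ be the $G$-saturation of $V$. Using an enumeration of the matrix units, choose a Borel map $r\colon V'\to V$ which is the identity on $V$ and sends each point to an equivalent point. The unitary cocycle $u(r(x),r(y))$ defines a \*-representation $\pi$ of $B$ on $\int_{V'}^\oplus H_{r(x)}\,d\mu(x)$.

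An operator commuting with $\pi(B)$ is decomposable and is determined by its restriction to $V$. That restriction lies in $\mathcal C$. Hence $\pi$ is irreducible.

Finally, $V$ is convex. Indeed, if $y\le x\le y'$ with $y,y'\in V$, then $\alpha(y,y')\ne0$ forces $x\in X_0$, and therefore $x\in V$. So both
$$U'=\{x\in V':x\le y\text{ for some }y\in V\}$$
and $U'\setminus V$ are decreasing for $\pi$. Thus $\chi_V$ is an interval of $\mathcal L_\pi$. The compression of $\pi|_A$ to this interval is the representation defined by $u$. ∎

**Theorem 4.3.** *Every nest representation of a tame strongly maximal TAF algebra is dense.*

*Proof.* Let $\mathcal A$ be the weak\* closure of $\rho(A)$. We may assume that $\dim H>1$. By Lemma 4.1, $\mathcal N\subseteq\mathcal A$.

Let $E$ be an inner interval. By Propositions 3.2 and 4.2, the weak\* closure of $\rho_E(A)$ is a nest algebra. Its nest is necessarily $\operatorname{Lat}\rho_E(A)$, which is the restriction of $\mathcal N$ to $EH$. Since $E\in\mathcal A$, we conclude that
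$$E(\operatorname{Alg}\mathcal N)E\subseteq\mathcal A.$$

Let $N_+$ be the infimum of the nonzero members of $\mathcal N$, and let $N_-$ be the supremum of the members other than $1$. Each of $N_+$ and $N_-^\perp$ has rank at most one. The projection $E_0=N_--N_+$ is either zero or a strong limit of inner intervals. Hence $E_0(\operatorname{Alg}\mathcal N)E_0\subseteq\mathcal A$.

Suppose that $N_+H$ is spanned by a unit vector $\xi$. The vectors $\eta$ for which the rank one operator $\xi\eta^*$ lies in $\mathcal A$ form a closed subspace. This subspace contains $\xi$ and is invariant for $\mathcal A^*$. Its orthogonal complement is then a member of $\mathcal N$ which is orthogonal to $\xi$, and so is zero.

Thus $N_+\mathcal B(H)\subseteq\mathcal A$. By symmetry, $\mathcal B(H)N_-^\perp\subseteq\mathcal A$. Every $T\in\operatorname{Alg}\mathcal N$ satisfies
$$T=N_+T+N_+^\perp TN_-^\perp+E_0TE_0,$$
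and all three terms belong to $\mathcal A$. ∎

## 5. The Dichotomy and Analytic Algebras

**Theorem 5.1.** *For a strongly maximal TAF algebra $A$, the following are equivalent.*

1. *Every nest representation of $A$ is dense.*
2. *Every completely contractive nest representation of $A$ is dense.*
3. *Every topologically irreducible representation of $A$ on a Hilbert space is one dimensional.*
4. *Every closed prime ideal of $A$ has codimension one.*
5. *$A/\operatorname{rad}A$ is commutative.*

*If these conditions fail, then for every unital weak\* closed algebra $\mathcal T$ on a separable Hilbert space, $\mathcal T\bar\otimes\mathcal B(\ell^2)$ is the weak\* closure of the range of a completely contractive representation of $A$.*

*Proof.* Conditions 4 and 5 were shown to be equivalent in Section 0. Theorem 4.3 shows that 4 implies 1, and 1 clearly implies 2. The first assertion of Corollary 2.2 shows that 2 implies 4.

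Lemma 4.1 shows that 4 implies 3. Theorem 2.1, with $\mathcal T=\mathbb C$, shows that 3 implies 4. The last assertion is Theorem 2.1. ∎

For analytic algebras the alternative can be read off from the cocycle. Recall that $A$ is *analytic* if $P=c^{-1}[0,\infty)$ for a continuous real valued cocycle $c$ on $G$.

**Corollary 5.2.** *Let $A$ be analytic, with cocycle $c$. If $c$ is bounded, then every nest representation of $A$ is dense. If $c$ is unbounded and $B$ is simple, then $A$ is prime. In that case $A$ embeds completely isometrically, with weak\* dense range, in $\mathcal T\bar\otimes\mathcal B(\ell^2)$ for every $\mathcal T$ as in Theorem 5.1.*

*Proof.* Suppose that $c$ is bounded, and let $e\in A$ be an off-diagonal matrix unit. Since $c$ vanishes only on the diagonal and $\hat e$ is compact, $c\ge\delta>0$ on $\hat e$. The $k$th power of the ideal generated by $e$ is supported where $c\ge k\delta$, so this ideal is nilpotent. Every closed prime ideal therefore contains $e$. By Lemma 0.1(i), $A$ is tame.

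Now suppose that $c$ is unbounded and that $B$ is simple, so that every equivalence class is dense. Let $e,f\in A$ be matrix units. Let $U$ be the clopen set corresponding to $e^*e$, and let $U'$ correspond to $ff^*$.

By compactness, there is a constant $M$ such that each point of $X$ is joined both to $U$ and to $U'$ by arrows on which $|c|\le M$. Choose $(x,y)\in G$ with $c(x,y)>2M$. Join $x$ to $u\in U$ and $y$ to $u'\in U'$ in this way. Then $c(u,u')>0$, so $eAf\ne0$. Hence the zero ideal is prime, and Theorem 2.1 applies. ∎

The first case includes all trivially analytic algebras, and in particular the refinement algebras and the full nest algebras. The second includes the standard algebras.

The following example shows that strong maximality cannot be dropped from Theorem 4.3.

**Example 5.3.** Let $A'$ be the $2^\infty$ refinement algebra, and let $A_0'$ be the closed span of its off-diagonal matrix units. Let $A''$ be the standard $2^\infty$ algebra. Denote the two diagonals by $D'$ and $D''$. The closure $\tilde A$ of
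$$D'\otimes D''+A_0'\otimes A''$$
in the spatial tensor product is a TAF algebra. Each of its off-diagonal matrix units generates a nilpotent ideal. So $\tilde A$ is commutative modulo its radical, and its closed prime ideals have codimension one.

Let $\pi$ be the usual representation of $A'$ on $L^2[0,1]$, and let $\mathcal V$ be the Volterra nest. The weak\* closure of $\pi(A_0')$ contains $N\mathcal B(L^2[0,1])N^\perp$ for each dyadic $N\in\mathcal V$. It therefore equals $\operatorname{Alg}\mathcal V$.

By Corollaries 2.2 and 5.2, $A''$ has a completely contractive representation $\rho$ whose range has a proper transitive weak\* closure $\mathcal W$. The weak\* closure of $(\pi\otimes\rho)(\tilde A)$ is $\operatorname{Alg}\mathcal V\,\bar\otimes\,\mathcal W$.

Let $L$ be an invariant subspace for this algebra, and let $N\in\mathcal V$. Suppose that $L$ is not contained in the range of $N\otimes1$. Applying rank one operators from $N\mathcal B(L^2[0,1])N^\perp$ shows that $L\supseteq NL^2[0,1]\otimes\eta$ for some $\eta\ne0$. By transitivity, $L$ contains the range of $N\otimes1$.

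So $L$ is comparable with every member of $\mathcal V\otimes1$. As $\mathcal V$ is continuous, $L$ belongs to $\mathcal V\otimes1$. Thus $\pi\otimes\rho$ is a nest representation of $\tilde A$. It is not dense, because $\mathcal W$ is proper. ∎

**Remark.** One question is not settled here. For a wild algebra, we do not know whether the restriction of every irreducible \*-representation of $B$ is a dense nest representation. Proposition 3.2 gives this for tame algebras. The non-dense representations of Section 2 use non-unitary weights and do not decide the matter.
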